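# Thermal entanglement of a quantum walker: edges instead of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verga and Elías conjectured that the thermal entanglement entropy between a quantum walker and a network of spins is the logarithm of the length of a minimum cycle basis. We disprove this formula on both random graph ensembles for which it was proposed. For subdivisions of graphs of large degree, with typical edge labels and typical initial states having no walker–spin entanglement, we prove that the entropy is instead $\log 2|E|-o(1)$ at most times, whatever the cycle structure. The result holds arbitrarily late in the exact unitary evolution, and assumes nothing about its spectrum.

## I. Introduction

In 1929 von Neumann asked how an isolated quantum system, whose state remains pure, can behave thermally [1]. The modern answer rests on entanglement: a small part of a random pure state is almost maximally mixed [2,3]. This is a statement about most states, however, and does not say that a given evolution reaches them.

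Dynamical theorems usually require a property of the many-body spectrum, such as nondegenerate gaps [4,5], which is hard to verify in a specific model. Vikram showed that a dynamical condition can replace it: the decay of an infinite temperature autocorrelation over a finite interval controls the thermalization of the same observable at all later times [6]. For chaotic Floquet chains, the saturation of entanglement at its random value has been observed numerically [7].

Quantum walks interacting with spins [8,9] offer a setting in which this question can be related to geometry. Using an analogy with string-nets, Verga and Elías [10] conjectured that the walker–spin entropy of the thermal state is fixed by a minimum cycle basis of the graph. They found agreement within 2% on Erdős–Rényi (ER) and Watts–Strogatz (WS) graphs of up to 15 nodes, and noted that their data are also close to the Page value. We know of no later proof or disproof.

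Here we show that the conjecture is false, and we determine the long-time entropy, up to a vanishing additive error, on a large family of graphs. Section II defines the model. Section III gives upper bounds, valid at all times, which contradict the cycle formula. Section IV states and proves the main result, and Sec. V discusses its scope.

## II. Walker and spins on a graph

Let $G=(V,E)$ be a simple graph with $n$ nodes, of degrees $d_x\ge2$. A *coloring* labels the edges at each node $x$ by $c=0,\dots,d_x-1$. We call a pair $(x,c)$ a *port*. The ports form a basis of the walker space $\mathcal W$, of dimension
$$N=2|E|.$$
Each node carries a spin $s_x=0,1$. One time step is
$$U=ZXW,\qquad W=MC, \tag{1}$$
where

- $C$ is the Fourier coin, $\langle xc'|C|xc\rangle=d_x^{-1/2}e^{2\pi i cc'/d_x}$;
- $M$ exchanges the two ports of each edge;
- $X$ swaps the color with the spin at the walker's node if $c\in\{0,1\}$, and does nothing otherwise;
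- $Z$ multiplies a spin configuration by $\prod_{(x,y)\in E}(-1)^{s_xs_y}$.

The initial state used in Ref. [10] is
$$|\psi_0\rangle=n^{-1/2}\sum_x|x0\rangle\otimes|0\dots0\rangle . \tag{2}$$

We take $Z$ to act on all edges, as written in Ref. [10]. In the earlier Ref. [8] it acts only on the edges at the walker's node. Theorem 1 holds with either convention; the other results use the first.

We write $\rho(t)$ for the reduced state of the walker. The walker–spin entanglement entropy is $S_s(t)=S(\rho(t))$, with $S(\rho)=-\operatorname{Tr}\rho\log\rho$ and logarithms in base two.

## III. Graph cycles and bounds on the entropy

The cycles of $G$ span a vector space over $\mathrm{GF}(2)$ of dimension at least $|E|-n+1$, with equality if $G$ is connected. Let $B$ be a basis of cycles of minimum total length [11]. The conjecture of Ref. [10] is
$$S_s\approx S_C=\log\sum_{b\in B}\operatorname{len}(b). \tag{3}$$

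The dimension of $\mathcal W$ imposes
$$S_s\le\log N. \tag{4}$$
On small graphs $S_C$ and $\log N$ are hard to tell apart. The largest ER graph of Ref. [10] has 15 nodes and 45 edges, so that $S_C\ge\log93$ and $\log N=\log 90$. On large graphs the difference becomes substantial.

**Theorem 1.** *Fix $0<p<1$. The following hold at all times, (a)–(c) with probability tending to one as $n\to\infty$.*

*(a) On ER graphs with edge probability $p$, for every coloring and initial state, $S_C-S_s\ge\log(3/2)-o(1)$.*

*(b) On WS graphs of mean degree 4 and rewiring probability $p$, for every coloring and initial state, $S_C-S_s\ge\log\log n-O(1)$.*

*(c) On the same WS graphs, with a uniformly random coloring and the state (2), $S_s\le(1-\gamma)\log N+1$ for some $\gamma(p)>0$. In particular $S_s/S_C$ stays bounded away from one.*

*(d) Every 4-regular graph has a coloring for which the state (2) gives $S_s\le\frac12\log n+2$, whereas $S_C\ge\log3n$.*

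*Proof.* (a) Each basis cycle has length at least 3, and $|E|/n\to\infty$. Now use (4).

(b) The WS graph [12] starts from a ring with first and second neighbor edges, two of which belong to each node. In turn, each edge becomes with probability $p$ a *shortcut* from its owner to a uniformly chosen non-neighbor.

While all degrees are at most $n/2$, a given target is chosen with conditional probability at most $3/n$. Each degree is then dominated by $4+\mathrm{Bin}(2n,3/n)$, so the degree condition holds throughout with probability $1-o(1)$. We stop the construction if it fails.

Any $j$ prescribed pairs of nodes are all shortcuts with probability at most $(12/n)^j$. Traverse a cycle of length $l$ containing a shortcut so that its last step is a shortcut. The expected number of such cycles is at most
$$n\,(4+12)^{l-1}(12/n)\le16^l .$$
Hence only $o(n)$ of them have length at most $\frac18\log n$.

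Cycles without shortcuts lie in the union of the ring and the retained second neighbor edges. They span at most $(1-p)n+o(n)$ dimensions. A basis has more than $n$ elements, so at least $pn-o(n)$ of them are longer than $\frac18\log n$. Since $N=4n$, (b) follows from (4).

(c,d) Suppose that disjoint cycles cover $\theta n$ nodes of degree 4, and that at each of these nodes the cycle edges have colors 0 and 2. Summing over these nodes, put
$$|\xi\rangle=(2\theta n)^{-1/2}\sum_x\big(|x0\rangle+|x2\rangle\big).$$
Both $C$ and $M$ fix $\xi$. (Eigenvectors supported on cycles are familiar for the Grover coin [13].) As color 1 is absent, $U$ fixes $|\xi\rangle|0\dots0\rangle$. This vector has squared overlap $\theta/2$ with (2), so $\langle\xi|\rho(t)|\xi\rangle\ge\theta/2$ for all $t$. Removing the coherences between $\xi$ and its complement cannot lower the entropy, and therefore
$$S_s(t)\le1+(1-\theta/2)\log N. \tag{5}$$

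By Petersen's theorem [14], the nodes of a 4-regular graph can be covered by disjoint cycles. We can thus arrange $\theta=1$, which gives (d).

For (c), consider the triangles $\{5i,5i+1,5i+2\}$. Each touches nine lattice edges, and these sets of edges are disjoint. With high probability a positive fraction of the triangles keep all nine.

Condition on the set of rewired edges, and let $m_j$ count those triangles not hit by the first $j\le2n$ shortcuts. Then $(1-9/n)^{-j}m_j$ is a submartingale with bounded increments. By Azuma's inequality, a positive fraction are never hit. Each of these has the required colors independently with probability $6^{-3}$, so (5) applies with $\theta$ bounded below. ∎

Cycles can therefore lower the entropy, by trapping the walker. A further restriction arises because only two colors interact. Let $\Pi$ project on the $2n$ ports of colors 0 and 1, and let $\mathcal K$ be the smallest $W$-invariant subspace containing them. The space $\mathcal K\otimes\text{spins}$ contains (2) and is invariant under $U$.

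**Proposition.** *For every graph and coloring, each eigenvector of $U$ in $\mathcal K\otimes\mathrm{spins}$ has $S_s\le\log4n$.*

*Proof.* Let $U\psi=z\psi$, and split $\psi=\psi_++\psi_-$ according to $Z=\pm1$. Since $(1-\Pi)X=1-\Pi$,
$$(1-\Pi)(W\mp z)\psi_\pm=0 .$$
The map $(1-\Pi)(W\mp z)$ from $\mathcal K$ to $(1-\Pi)\mathcal K$ is onto. Indeed, a vector of $(1-\Pi)\mathcal K$ orthogonal to its range is an eigenvector of $W^\dagger$ annihilated by $\Pi$. It is then orthogonal to $\mathcal K$, hence zero (this is the Hautus test [15]). Each of the two kernels has dimension $2n$, so $\psi$ has Schmidt rank at most $4n$. ∎

On the ER graphs of Theorem 1, these eigenvectors carry asymptotically at most half the entropy predicted by (3) or by Page's formula.

## IV. Entropy of the thermal state

We now show that the bound (4) is attained on a large family of graphs. Let $H$ be any simple graph of minimum degree $\Delta\ge2$. Its *subdivision* $G$ is obtained by inserting a node of degree two in every edge. We call the new nodes *midpoints* and the old ones *hubs*. All nodes carry spins, and the evolution is exactly (1).

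We start from $|w\rangle\otimes|\chi\rangle$, where $w$ and $\chi$ are independent uniformly distributed unit vectors of the walker and spin spaces. Thus $S_s(0)=0$. Throughout this section the constants in $O(\cdot)$ are absolute.

**Theorem 2.** *Let $T=\lfloor\Delta^{1/(80\log\log N)}\rfloor$, and assume $T\ge\log N$. For all but a fraction $1/N$ of the colorings of $G$, and for every $t_0\ge0$,*
$$\sum_{t=t_0}^{t_0+T-1}\mathbb E_{w,\chi}\big[\log N-S_s(t)\big]=O(\log N). \tag{6}$$

The order of the right side is optimal, since the term $t=0$ alone equals $\log N$.

Over any interval of length at least $T$, including the infinite time average, the mean deficit is $O(\log N/T)$. It tends to zero whenever $\log\Delta/(\log\log N)^2\to\infty$, for example when $H$ is an ER graph with fixed $p$. The deficit is nonnegative, so Markov's inequality gives
$$S_s(t)=\log2|E|-o(1) \tag{7}$$
for most initial states and most times. By Pinsker's inequality, $\rho(t)$ is then close in trace norm to the microcanonical state $1/N$.

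Formula (7) does not depend on the cycle structure. By contrast, if the shortest cycle of $H$ has length $g$, then
$$S_C\ge\log N+\log(g/2)+\log(1-2/\Delta).$$
For every $g$ there are $\Delta$-regular graphs with no cycle shorter than $g$ and at most $4\Delta^g$ nodes [16]. Letting $\Delta\to\infty$ at fixed $g$, we obtain graphs that obey (7) and have $S_C-S_s$ as large as we please.

The proof has four steps. We show that the free walk spreads, that it leaves marks on the spins which it is unlikely to erase, that this short-time fact controls every later interval, and that it forces maximal entropy. We set $q=\lceil\log N\rceil$, so that $N^{2/q}\le4$. The hypothesis $T\ge\log N$ implies $\log N>10^4$.

### A. Spreading of the free walk

Write $\mathcal W=\mathcal W_1\oplus\mathcal W_2$ for the midpoint and hub ports. The operator $W$ exchanges these spaces. Let $A$ be the restriction of $W^2$ to $\mathcal W_1$, and define
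$$\mu_j=\max_{a,b}|\langle a|A^j|b\rangle|,\qquad\epsilon=\sum_{j\ge1}2^{-j}\mu_j,$$
where $a,b$ are ports.

**Lemma 1.** *For all but a fraction $1/N$ of the colorings, $\epsilon\le4T^{-5}$.*

*Proof.* We use exchangeable pairs, in the manner of Ref. [17]. On $\mathcal W_2$, let $F$ be the coin and $\Gamma=MCM$. If $\bar a$ is the hub port at the other end of the edge of $H$ containing $a$, then
$$\Gamma|a\rangle=(\pm|a\rangle+|\bar a\rangle)/\sqrt2 .$$
The sign is fixed by the colors at the midpoint. Thus $F$ is deterministic, while $\Gamma$ depends on the random coloring.

Put $\Phi_j=F(\Gamma F)^{j-1}$, and let $\nu_k$ be the largest modulus of an entry of $\Phi_1,\dots,\Phi_k$. We have $\nu_1=\Delta^{-1/2}$. Since $A^j=M\Phi_jMC$, we also have $\mu_j\le\sqrt2\,\nu_j$.

Fix $k$, a port $a$ at a hub $v$, and a hub port $b$. Write $\nu=\nu_k$, $u_j=\Phi_j|b\rangle$ and
$$f=\langle a|\Phi_{k+1}|b\rangle=\sum_lF_{al}h_l,\qquad h_l=\langle l|\Gamma u_k\rangle,$$
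where $l$ runs over the ports of $v$.

For each $l$, let $e$ be its edge in $H$ and $v_l$ the other end of $e$. Modify the coloring in two ways. Redraw the colors at the midpoint of $e$, and exchange the color of $e$ at $v_l$ with that of a uniformly chosen port $r$ of $v_l$. The old and new colorings are exchangeable. Primes denote quantities after the modification at $l$, and $\mathbb E'$ averages over it.

The difference $\Gamma'-\Gamma$ has norm at most 2 and is supported on $I=\{l,\bar l,r,\bar r\}$. The hubs $v_l$ are distinct, so $\sum_l\mathbb E'\|1_Iu_j\|^2\le4$. By Cauchy–Schwarz,
$$\sum_l|F_{al}|\,\mathbb E'\|1_Iu_j\|\le2. \tag{8}$$
The identity $\Phi'_j-\Phi_j=\sum_{i=1}^{j-1}\Phi'_{j-i}(\Gamma'-\Gamma)\Phi_i$ gives, successively,
$$\nu'\le4k\nu,\qquad|f'-f|\le\beta:=32k^2\nu^2,\qquad\|u_k'-u_k\|_\infty\le16k\nu\sum_{i<k}\|1_Iu_i\|. \tag{9}$$

In $\langle l|\Gamma'u_k\rangle$ the sign averages to zero, and the new partner of $l$ is $r$. Therefore
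$$|\mathbb E'\langle l|\Gamma'u_k\rangle|\le\Delta^{-1/2}\|1_{v_l}u_k\|.$$
Together with (8) and (9), this yields
$$\Big|\sum_lF_{al}\mathbb E'h_l'\Big|\le\Delta^{-1/2}+32\sqrt2\,k^2\nu\le47k^2\nu. \tag{10}$$

Let $\varphi(z)=\bar z|z|^{q-2}$. Exchangeability implies
$$\mathbb E[h_l\varphi(f)]=\mathbb E[h'_l\varphi(f)]+\mathbb E\big[h_l\big(\varphi(f)-\varphi(f')\big)\big].$$
Multiply by $F_{al}$ and sum. Using (9), (10) and $\sum_l|F_{al}h_l|\le1$, we obtain
$$\mathbb E|f|^q\le47k^2\,\mathbb E\big[\nu|f|^{q-1}\big]+q\,\mathbb E\big[\beta(|f|+\beta)^{q-2}\big].$$

Set $x=\|f\|_{L^q}$ and $y=47k^2\|\nu\|_{L^q}$. Then $\|\beta\|_{L^{q/2}}\le y^2$ and $\|\beta\|_{L^q}\le y$. Hölder's inequality gives
$$x^q\le yx^{q-1}+qy^2(x+y)^{q-2}.$$
If $x>qy$, division by $x^q$ would give $1\le4/q$, which is false. Hence $x\le qy$.

Taking the maximum over at most $N^2$ entries costs a factor 4. For $k\le\log N$ we conclude that
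$$\|\nu_{k+1}\|_{L^q}\le(1+188qk^2)\|\nu_k\|_{L^q}\le(\log N)^4\|\nu_k\|_{L^q}.$$
Choose $k=\lceil\log\Delta/(16\log\log N)\rceil$. Then $\|\nu_k\|_{L^q}\le\Delta^{-1/4}$, so $\nu_k\le2\Delta^{-1/4}$ except with probability $2^{-q}\le1/N$. In that case $\epsilon\le2\sqrt2\,\Delta^{-1/4}+2^{-k}\le4T^{-5}$. ∎

From now on we fix such a coloring.

### B. Marks left on the spins

On $\mathcal W_1$ the interaction $X$ is
$$\Sigma=\frac12\sum_e|e\rangle\langle e|\otimes(1+\boldsymbol\tau\cdot\boldsymbol\sigma_e),$$
where $e$ runs over midpoints, and $\boldsymbol\tau$, $\boldsymbol\sigma_e$ are the Pauli matrices of the color and of the spin. We first study the unitary $Q=\Sigma A$.

Let $R$ be an auxiliary space of dimension $N$, on which the dynamics does not act. We call an operator $P$ on $\mathcal W_1\otimes R$ a *test* if
$$0\le P\le1,\qquad\operatorname{Tr}_{\mathcal W_1}P\le T\,1_R. \tag{11}$$
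Conjugation by a walker unitary maps tests to tests.

Represent spin operators by left multiplication on the space of spin operators, with the normalized trace as scalar product. The Pauli strings $\lambda$ form an orthonormal basis. A node is *marked* in $\lambda$ if its factor is not the identity. Let $\Lambda$ project on strings with at most $L$ marks.

**Lemma 2.** *For tests $P,P'$ and $1\le k\le L$,*
$$\|\Lambda P^{1/2}Q^kP'^{1/2}\Lambda\|=O\big(k2^{-k/2}+L\epsilon(k^2+\sqrt T)\big). \tag{12}$$

*Proof.* Each step changes the number of marks by at most one. Only strings with at most $2L$ marks occur, and the norms below are restricted to them.

Let $D$ project on states in which the walker stands at a marked node. For a fixed string, $DA^jD$ is a submatrix of $A^j$ of size at most $4L$. Thus
$$\|DA^jD\|\le4L\mu_j. \tag{13}$$

At an unmarked node, $\boldsymbol\tau\cdot\boldsymbol\sigma_e$ creates a mark. Consequently $Y=\Sigma(1-D)-\frac12$ satisfies $Y=DY$. Introduce the contractions
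$$Q_+=\Sigma(1-D)A=(\tfrac12+Y)A,\qquad Q_-=(1-D)\Sigma A=(\tfrac12+Y^\dagger)A.$$
The first can only create marks, and the second can only erase them. This separation is modeled on Haagerup's inequality for free groups [18]. Telescoping gives
$$\begin{aligned}Q_+^j&=(A/2)^j+\sum_{l=0}^{j-1}(A/2)^l\,DYA\,Q_+^{j-1-l},\\ Q_-^i&=(A/2)^i+\sum_{l=0}^{i-1}Q_-^{i-1-l}\,Y^\dagger DA\,(A/2)^l.\end{aligned} \tag{14}$$

*Creation followed by erasure.* Insert the first expansion in $DAQ_+^jQ_-^iD$. Every term containing $Y$ starts with $2^{-l}DA^{l+1}D$. In the remaining term, insert the second expansion. The resulting terms end with $2^{-l}DA^{l+1}D$, except for $2^{-i-j}DA^{i+j+1}D$. By (13),
$$\|DAQ_+^jQ_-^iD\|=O(L\epsilon).$$
Now take $r=\lceil k/2\rceil$ and $r'=\lfloor k/2\rfloor$. From
$$Q^r-Q_+^r=\sum_{j=0}^{r-1}Q^{r-1-j}\Sigma DAQ_+^j,\qquad Q^{r'}-Q_-^{r'}=\sum_{i=0}^{r'-1}Q_-^iD\Sigma AQ^{r'-1-i},$$
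we obtain
$$\|(Q^r-Q_+^r)(Q^{r'}-Q_-^{r'})\|=O(k^2L\epsilon). \tag{15}$$

*Two successive creations.* Let $\eta=\sum_{b,\lambda}|b,\lambda\rangle\otimes\eta_{b\lambda}$, with $\eta_{b\lambda}\in R$, lie in the range of $D$. The $\lambda'$ component of $YA^j\eta$ is
$$\sum_{a',a,b,\lambda}\langle a',\lambda'|Y|a,\lambda\rangle\,\langle a|A^j|b\rangle\;|a'\rangle\otimes\eta_{b\lambda}.$$
The matrix element of $Y$ is bounded. It vanishes unless $a,a'$ belong to the same midpoint, that midpoint is marked in $\lambda'$, and $\lambda,\lambda'$ agree elsewhere. Moreover $b$ belongs to a node marked in $\lambda$.

The sum therefore has $O(L^2)$ terms, and a given triple $(a',b,\lambda)$ occurs for only $O(1)$ pairs $(a,\lambda')$. Cauchy–Schwarz and (11) give
$$\|P^{1/2}YA^j\eta\|^2\le O(L^2\mu_j^2)\sum_{b,\lambda}\sum_{a'}\langle a',\eta_{b\lambda}|P|a',\eta_{b\lambda}\rangle\le O(L^2\mu_j^2T)\|\eta\|^2. \tag{16}$$

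Apply the first line of (14) twice to $Q_+^r$. The terms with at most one $Y$ have total norm $O((r+1)2^{-r})$. The others are $2^{-l-l'}A^lYA^{l'+1}D$ times an operator of bounded norm. Using (16) with the tests $A^{-l}PA^l$, and summing over $l,l'$, we find
$$\|P^{1/2}Q_+^r\|=O\big((r+1)2^{-r}+L\epsilon\sqrt T\big). \tag{17}$$
The same bound, with $r'$ in place of $r$, holds for $Q_-^{r'}P'^{1/2}$. Indeed, $(Q_-^\dagger)^{r'}=A^\dagger[\Sigma(1-D)A^\dagger]^{r'}A$, and $A^\dagger$ has the same $\mu_j$ as $A$.

Finally,
$$Q^k=(Q^r-Q_+^r)(Q^{r'}-Q_-^{r'})+Q_+^rQ^{r'}+(Q^r-Q_+^r)Q_-^{r'}.$$
Placed between $P^{1/2}$ and $P'^{1/2}$, the first term is bounded by (15) and the other two by (17). ∎

### C. From few marks to arbitrary times

At late times the evolution involves arbitrarily many marks, and Lemma 2 does not apply directly. We avoid this difficulty by computing a high moment at infinite temperature.

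**Lemma 3.** *Let $P_0,\dots,P_T$ be tests and $\Theta=\sum_{j=0}^TQ^{-j}P_jQ^j$. If $\omega$ is an operator on $\mathcal W_1\otimes R\otimes\mathrm{spins}$ with $0\le\omega\le2^{-n}$ and $\operatorname{Tr}\omega\le1$, then $\operatorname{Tr}\omega\Theta=O(1)$.*

*Proof.* By Hölder's inequality,
$$(\operatorname{Tr}\omega\Theta)^q\le\operatorname{Tr}\omega\Theta^q\le2^{-n}\operatorname{Tr}\Theta^q=\sum_\alpha\langle\alpha,\emptyset|\Theta^q|\alpha,\emptyset\rangle .$$
Here $\emptyset$ is the string without marks, and $\alpha$ runs over a basis of $\mathcal W_1\otimes R$, which has fewer than $N^2$ elements.

Each term of $\Theta^q$ contains at most $L=2qT$ factors $Q^{\pm1}$. In the last expression we may thus replace $\Theta$ by $\sum_jB_j^\dagger B_j$, where $B_j=\Lambda P_j^{1/2}Q^j$. It follows that
$$\operatorname{Tr}\omega\Theta\le4\Big\|\sum_jB_j^\dagger B_j\Big\|.$$
This norm equals that of the Hermitian block matrix with entries $B_iB_j^\dagger=\Lambda P_i^{1/2}Q^{i-j}P_j^{1/2}\Lambda$. It is at most the largest row sum of the norms of the blocks. By Lemma 2 this is $O(1+qT^4\epsilon)$, which is $O(1)$ by Lemma 1 and $T\ge\log N$. ∎

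We return to the full operator $U$. Let $\phi$ be the maximally entangled vector $N^{-1/2}\sum_a|a\rangle|a\rangle$ in $\mathcal W\otimes R$, and put
$$\omega_t=U^t\big(|\phi\rangle\langle\phi|\otimes2^{-n}\big)U^{-t},\qquad J_t=\operatorname{Tr}_{\rm spins}\omega_t .$$
The spectrum of $J_t$ describes the operator entanglement of $U^t$ [19]. At all times $\omega_t\le2^{-n}$, the state $\operatorname{Tr}_R\omega_t$ is maximally mixed, and both marginals of $J_t$ equal $1/N$.

Let $P_t$ project on the eigenvalues of $J_t$ larger than $1/(TN)$, and let $\delta_t=\operatorname{Tr}P_tJ_t$ be their total weight. Since $P_t\le TNJ_t$, we have $\operatorname{Tr}_{\mathcal W}P_t\le T$. We claim that, for every $t_0$,
$$\sum_{t=t_0}^{t_0+T-1}\delta_t=O(1). \tag{18}$$

Let $U_0$ be $U$ with the swaps at the hubs omitted. A swap differs from the identity by $-2$ times the singlet projector, and there are at most $N/(2\Delta)$ hubs. In the normalized Hilbert–Schmidt norm this gives $\|U-U_0\|_2\le\Delta^{-1/2}$, hence $\|U^k-U_0^k\|_2\le k\Delta^{-1/2}$. Because $\operatorname{Tr}_R\omega_{t_0}$ is maximally mixed,
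$$\sum_{k=0}^{T-1}\delta_{t_0+k}\le2\operatorname{Tr}\omega_{t_0}\Theta_0+\frac{2T^3}{\Delta},\qquad\Theta_0=\sum_{k=0}^{T-1}U_0^{-k}P_{t_0+k}U_0^k. \tag{19}$$
We replace $U$ by $U_0$ only inside the interval; the state $\omega_{t_0}$ is exact.

The positive operator $\Theta_0$ is at most twice its block diagonal part with respect to $\mathcal W_1\oplus\mathcal W_2$. Since $Z^2=1$ and $Z$ commutes with $W$, on $\mathcal W_1$ we have
$$U_0^{2j}=ZQ^jZ,\qquad U_0^{2j+1}=WQ^jZ.$$
The compressions of $P_t$ and $W^\dagger P_tW$ to $\mathcal W_1$ are tests. Separating even and odd $k$, the first block is therefore a sum of two operators of the form in Lemma 3, conjugated by $Z$. Conjugation by $U_0$ brings the second block to the same form, with $k$ replaced by $k+1$.

Compressions and unitary conjugations preserve the hypotheses of Lemma 3 on $\omega$. Hence $\operatorname{Tr}\omega_{t_0}\Theta_0=O(1)$. As $T^3\le\Delta$, (19) proves (18).

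### D. The entropy

The last step is a second moment computation of the type used in decoupling [20]. Fix $t$, and write $\delta=\delta_t$ and $J'=(1-P_t)J_t$. Averaged over $\chi$, the walker state is
$$\bar\rho=N\langle\bar w|J_t|\bar w\rangle_R\ \ge\ \rho':=N\langle\bar w|J'|\bar w\rangle_R,$$
where $\bar w$ is the complex conjugate of $w$.

Let $x=\operatorname{Tr}\rho'$ and $y=\operatorname{Tr}\rho'^2$. We have $\operatorname{Tr}_RJ'\le1/N$ and $J'\le1/(TN)$. The first two moments of a uniform unit vector then give
$$\mathbb Ex=1-\delta,\qquad\mathbb Ey=\frac N{N+1}\Big[\operatorname{Tr}(\operatorname{Tr}_RJ')^2+\operatorname{Tr}J'^2\Big]\le\frac{1+1/T}{N}.$$

The entropy is concave and is at least the second Rényi entropy, so
$$S(\bar\rho)\ge xS(\rho'/x)\ge x\log(x^2/y).$$
The last expression equals $x\log x+x\log(x/y)$, which is jointly convex. By Jensen's inequality,
$$\mathbb E_wS(\bar\rho)\ge(1-\delta)\log\frac{(1-\delta)^2N}{1+1/T}\ge\log N-\delta\log N-\frac{2\delta+1/T}{\ln2}. \tag{20}$$

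It remains to restore the pure spin state. Each entry of $\rho(t)$ is the expectation in $\chi$ of an operator of norm at most one, so its variance is at most $2^{-n}$. Thus
$$\mathbb E_\chi\|\rho(t)-\bar\rho\|_1\le N^{3/2}2^{-n/2}.$$
Two states in dimension $N$ at trace distance $\zeta$ have entropies differing by at most $\zeta\log N+h(\zeta)$, where $h(\zeta)\le2\sqrt\zeta$ is the binary entropy [21]. Since $n\ge N/4$, the resulting error is exponentially small in $N$.

Summing (20) over the interval and using (18) proves Theorem 2. ∎

## V. Conclusions

The minimum cycle basis does not determine the walker–spin entropy. On large ER and WS graphs the cycle formula exceeds the capacity of the walker space. With the initial state (2) it can also fail by a constant factor, because cycles trap part of the wave function.

On subdivisions of graphs of large degree, we proved that typical unentangled states evolve to the entropy $\log2|E|$, and stay there for most of every sufficiently long interval. No ergodic or spectral hypothesis is involved.

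Theorem 2 is asymptotic, and its constants give no information at the sizes simulated in Ref. [10]. It concerns typical colorings and initial states, and the gate $Z$ acting on all edges. We have not determined the stationary entropy for the polarized state (2), or on unsubdivided ER and WS graphs. Theorem 1(c,d) shows that in such cases it can lie well below $\log2|E|$.
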